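# A short proof of the Gumbel law for sparsely equicorrelated Gaussian fields, with the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider standard normal variables indexed by the edges of the complete graph on $n$ vertices, jointly Gaussian, with correlation $r\le 1/2$ between adjacent edges and $0$ between disjoint edges. Heiny, Jiang, Pham and Qi proved that the maximum obeys the same Gumbel law as in the independent case if $(1-2r)\sqrt{\log n}/\log\log n\to\infty$. We give a short elementary proof, in which monotonicity bounds the second moments by first moments. It needs only $(1-2r)\sqrt{\log n}\to\infty$, and we show that this condition is necessary. We also settle the intermediate range left open by those authors and give a short proof of their critical limit theorems, correcting one constant.

## 1. Introduction

Let $r=r_n\in[0,1/2]$ and $f=1-2r$. Let $X_i$ and $Y_{ij}$ ($i<j$) be independent standard normal variables, and set
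$$
G_{ij}=\sqrt r\,(X_i+X_j)+\sqrt f\,Y_{ij},\qquad M_n=\max_{1\le i<j\le n}G_{ij}. \tag{1}
$$
The field $(G_{ij})$ is centered Gaussian with unit variances. Two entries have correlation $r$ if they share exactly one index, and $0$ if they share none. Write
$$
L=\log n,\qquad N=\binom n2,\qquad c=\sqrt{2L},\qquad d=c-\frac{\log(4\pi L)}{2c},
$$
$$
b=2\sqrt L-\frac{\log(4\sqrt{2\pi L})}{2\sqrt L},\qquad T_n=2\sqrt L\,(M_n-b).
$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\Psi=1-\Phi$. Let $\Lambda$ be the standard Gumbel law, with distribution function $\exp(-e^{-y})$. Finally, let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent standard exponential variables, independent of $(Y_{ij})$, and put $\eta_i=-\log\Gamma_i$.

### Previous results

This field governs the largest interpoint distance and the largest sample covariance in high dimensions. Work on those statistics [3, 5, 7] was confined to the range corresponding to $r\le1/3$.

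The best results known to me are those of Heiny, Jiang, Pham and Qi [4]. Their main theorem [4, Theorem 2.1] states that
$$
T_n\Rightarrow\Lambda\qquad\text{if}\qquad f\sqrt L/\log L\to\infty .
$$
Their proof, the only one I know of, truncates the $X_i$ and applies the Chen–Stein method [1]. It then uses a bivariate normal tail estimate and a long analysis of a three-dimensional Gaussian integral.

They also obtain non-Gumbel limits when $fL\to\lambda\in[0,\infty)$ [4, Theorems 2.2 and 2.3]. They conjecture that their main theorem remains valid down to that scale [4, Remark 3.2].

### What is new

Our main contribution is a short proof of the following statement, which contains [4, Theorem 2.1].

**Theorem 1.** *If $f\sqrt L\to\infty$, then $T_n\Rightarrow\Lambda$.*

The complete proof is Section 2. It uses no Poisson approximation theorem, no Gaussian comparison inequality and no multivariate tail estimate. Its one idea is that, because $G_{ij}$ is nondecreasing in $X_i$ and $X_j$, the second-moment terms below a truncation level are bounded by the first moment just above that level. What remains is a single application of Markov's inequality.

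The later sections are not needed for Theorem 1. They treat all the other regimes.

**Theorem 2.** *If $fL\to\infty$, then $T_n-\log\theta_n\Rightarrow\Lambda$, where $\theta_n=2\Phi(f\sqrt L)-1$.*

**Theorem 3.** *If $fL\to\lambda\in[0,\infty)$, then*
$$
c\,(M_n-\sqrt2\,d)\ \Rightarrow\ \sup_{i<j}\Big(\frac{\eta_i+\eta_j}{\sqrt2}+\sqrt{2\lambda}\,Y_{ij}\Big)-\sqrt2\,\lambda .
$$
*The supremum is almost surely attained. For $\lambda=0$ the limit is $(\eta_1+\eta_2)/\sqrt2$.*

**Corollary 4.** *$T_n\Rightarrow\Lambda$ if and only if $f\sqrt L\to\infty$.*

Theorem 2 and Corollary 4 appear to be new. They show that the conjecture of [4] is false with the original centering, and true after a shift by $\log\theta_n$.

Theorem 3 is [4, Theorems 2.2 and 2.3] with a shorter proof and one correction. The shift printed in [4, Theorem 2.2] is $-\lambda$, and it should be $-\sqrt2\lambda$. The last display of [4, Section 7] replaces $\sqrt2\,cd$ by $2L$, whereas $\sqrt2\,cd\sim2\sqrt2\,L$.

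The representation (1) and the idea of truncating the $X_i$ are taken from [4]. The factor $\theta_n$ is analogous to the reduced intensity found by Bovier and Kurkova [2] in borderline cases of the generalized random energy model. The coupling of order statistics in Section 4 is classical; see, for example, [6].

## 2. Proof of Theorem 1

### Facts about one normal variable

For $z=O(\log L)$ we have
$$
\tfrac12\Big(b+\frac z{2\sqrt L}\Big)^2=2L+z-\log(4\sqrt{2\pi L})+o(1),\qquad
\tfrac12\Big(d+\frac zc\Big)^2=L+z-\tfrac12\log(4\pi L)+o(1).
$$
Mills' ratio $\Psi(x)\sim\varphi(x)/x$ therefore gives the usual normalizations
$$
N\,\Psi\Big(b+\frac z{2\sqrt L}\Big)\sim e^{-z},\qquad n\,\Psi\Big(d+\frac zc\Big)\sim e^{-z}. \tag{2}
$$
Since $\Psi$ is decreasing, it follows that
$$
n\Psi(x_n)\to w\in(0,\infty)\quad\Longrightarrow\quad c\,(x_n-d)\to-\log w. \tag{3}
$$
For $x\ge u>0$ and $v\ge0$ we have $\varphi(x+v)\le e^{-uv}\varphi(x)$. Hence $\Psi(u+v)\le e^{-uv}\Psi(u)$, and integrating over $v$ gives
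$$
\mathbb E[\,G_{12}-u\mid G_{12}>u\,]\le 1/u. \tag{4}
$$

### First moments suffice

Given a level $u$, define for $x\le\infty$
$$
m(x)=N\,\mathbb P\big(G_{12}>u,\ \max(X_1,X_2)\le x\big).
$$

**Lemma 5.** *Let $n\ge3$, and let $s<t\le\infty$ satisfy $\mathbb P(s<X_1\le t)=1/n$. Put $\Delta=m(t)-m(s)$. Then*
$$
\big|\mathbb P(M_n\le u)-e^{-m(s)}\big|\le n\Psi(t)+\big(1+2m(s)\big)\Delta .
$$

*Proof.* The function $p(x,y)=\mathbb P\big(\sqrt r(x+y)+\sqrt f\,Y_{12}>u\big)$ is symmetric and nondecreasing in each variable. Put
$$
q_{ij}=p(X_i,X_j)\,\mathbf 1\{X_i,X_j\le s\},\qquad S=\sum_{i<j}q_{ij},
$$
so that $\mathbb ES=N\,\mathbb Eq_{12}=m(s)$.

*Step 1: truncation.* Let $B$ be the event that no pair has both $G_{ij}>u$ and $X_i,X_j\le s$. If $B$ occurs and $M_n>u$, then either some $X_i$ exceeds $t$, or some pair has $G_{ij}>u$ and $s<\max(X_i,X_j)\le t$. By the union bound,
$$
0\le \mathbb P(B)-\mathbb P(M_n\le u)\le n\Psi(t)+\Delta. \tag{5}
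$$

*Step 2: conditioning.* Given $(X_i)$, the $G_{ij}$ are independent, so $\mathbb P(B)=\mathbb E\prod_{i<j}(1-q_{ij})$. We have
$$
0\le \mathbb Ee^{-S}-\mathbb P(B)\le\tfrac12N\,\mathbb Eq_{12}^2,\qquad
0\le \mathbb Ee^{-S}-e^{-m(s)}\le\tfrac12\operatorname{Var}S .
$$
The first bound follows by applying $0\le e^{-q}-(1-q)\le q^2/2$ one factor at a time. The second is Taylor's formula for $e^{-x}$ on $[0,\infty)$, expanded at $\mathbb ES$.

The variables $q_{ij}$ for two disjoint pairs are independent, and each pair meets fewer than $2n$ others. So both $N\,\mathbb Eq_{12}^2$ and $\operatorname{Var}S$ are at most
$$
Q:=N\big(\mathbb Eq_{12}^2+2n\,\mathbb E[q_{12}q_{13}]\big).
$$
Consequently
$$
\big|\mathbb P(B)-e^{-m(s)}\big|\le Q/2. \tag{6}
$$

*Step 3: monotonicity.* Let $I=(s,t]$. Then $\Delta=N(\alpha+2\beta)$, where
$$
\begin{aligned}
\alpha&:=\mathbb P(G_{12}>u,\ X_1\in I,\ X_2\in I)\ \ge\ n^{-2}\,p(s,s),\\
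\beta&:=\mathbb P(G_{12}>u,\ X_1\in I,\ X_2\le s)\ \ge\ n^{-1}\,\mathbb E\big[p(s,X_2)\mathbf 1\{X_2\le s\}\big].
\end{aligned}
$$
These inequalities hold because $p$ is nondecreasing and $\mathbb P(X_1\in I)=1/n$. Using monotonicity again, now below $s$, we get
$$
q_{12}\le p(s,s)\le n^2\alpha,\qquad
\mathbb E[q_{13}\mid X_1,X_2]\le \mathbb E\big[p(s,X_3)\mathbf 1\{X_3\le s\}\big]\le n\beta .
$$
Therefore $Q\le m(s)\,n^2(\alpha+2\beta)\le4m(s)\Delta$. Together with (5) and (6), this proves the lemma. ∎

### Conclusion of the proof

Fix $y\in\mathbb R$ and let $u=b+y/(2\sqrt L)$. By (2), $m(\infty)=N\Psi(u)\to e^{-y}$. Apply Lemma 5 with $t=\infty$ and $\Psi(s)=1/n$. By symmetry,
$$
\Delta\le 2\,m(\infty)\,\mathbb P(X_1>s\mid G_{12}>u).
$$
We have $u=2\sqrt L+o(1)$, and $s=\sqrt{2L}+o(1)$ by (3). Since $1-\sqrt{2r}\ge f/2$,
$$
h:=s-\sqrt r\,u=(1-\sqrt{2r})\sqrt{2L}+o(1)\ \ge\ f\sqrt{L/2}+o(1)\ \to\ \infty .
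$$
As $\operatorname{Cov}(X_1,G_{12})=\sqrt r$, we can write $X_1=\sqrt r\,G_{12}+\sqrt{1-r}\,W$, with $W$ standard normal and independent of $G_{12}$. Markov's inequality and (4) give
$$
\mathbb P(X_1>s\mid G_{12}>u)\le\mathbb P\big((G_{12}-u)+|W|>h\ \big|\ G_{12}>u\big)\le\frac{1/u+1}{h}\to0 .
$$
Thus $\Delta\to0$ and $m(s)\to e^{-y}$. Lemma 5 yields $\mathbb P(T_n\le y)=\mathbb P(M_n\le u)\to\exp(-e^{-y})$. ∎

## 3. The intermediate range: proof of Theorem 2

Put $a=f\sqrt L$ and $\ell=fL\to\infty$. Let $H(x)=\mathbb P(|X_1|\le x)$. This function is $1$-Lipschitz on $\mathbb R$, and $\theta:=\theta_n=H(a)$.

All our proofs apply unchanged along subsequences, so we may assume that either $a\to\infty$ or $a$ is bounded. In the first case $\theta\to1$ and Theorem 1 applies. Assume therefore that $a$ is bounded. Then $f\to0$, $\theta\asymp a$ and $\log\theta=O(\log L)$. Also
$$
\frac{\log \ell}{\sqrt L}=a\,\frac{\log\ell}{\ell}=o(a),\qquad \sqrt f=\frac a{\sqrt\ell}=o(a). \tag{7}
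$$

Fix $y$ and let $u=b+(y+\log\theta)/(2\sqrt L)$. By (2), $N\Psi(u)\sim e^{-y}/\theta$. We claim that
$$
m(x)\to e^{-y}\qquad\text{whenever } x=d+O(L^{-1/2}). \tag{8}
$$

The definitions of $b$ and $d$ give
$$
2\sqrt L\,(b-\sqrt2\,d)=\log\sqrt{\pi L/2}. \tag{9}
$$
Since $\theta\sqrt L\asymp\ell$, it follows that $u=\sqrt2\,d+O(L^{-1/2}\log\ell)=\sqrt2\,d+o(a)$. Put $\rho=\sqrt{2r}$. Then $1-\rho\sim f/2$ and $\sqrt2\,d\sim2\sqrt L$, so
$$
\sqrt2\,x-\rho u=(1-\rho)\sqrt2\,d+o(a)=a+o(a). \tag{10}
$$

Now set
$$
D=\frac{X_1-X_2}{\sqrt2},\qquad W=\sqrt f\,\frac{X_1+X_2}{\sqrt2}-\rho\,Y_{12}.
$$
The vector $(G_{12},W,D)$ is an orthogonal transform of $(X_1,X_2,Y_{12})$, so its coordinates are independent standard normals. Moreover,
$$
\sqrt2\,\max(X_1,X_2)=\rho\,G_{12}+\sqrt f\,W+|D| .
$$
Integrating out $D$ gives
$$
\frac{m(x)}{N\Psi(u)}=\mathbb E\big[H\big(\sqrt2\,x-\rho\,G_{12}-\sqrt f\,W\big)\ \big|\ G_{12}>u\big].
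$$
By the Lipschitz property and (4), the right side differs from $H(a)=\theta$ by at most
$$
|\sqrt2\,x-\rho u-a|+1/u+\sqrt f .
$$
By (7) and (10) this is $o(a)=o(\theta)$, which proves (8).

Finally, fix $\varepsilon>0$ and choose $s<t$ with $n\Psi(s)=1+\varepsilon$ and $n\Psi(t)=\varepsilon$. By (3) and (8), both $m(s)$ and $m(t)$ tend to $e^{-y}$. Lemma 5 gives
$$
\limsup_{n\to\infty}\big|\mathbb P(M_n\le u)-\exp(-e^{-y})\big|\le\varepsilon .
$$
Let $\varepsilon\to0$. ∎

## 4. The critical range: proof of Theorem 3

We construct a coupling under which the convergence is almost sure.

The vector $(\Gamma_i/\Gamma_{n+1})_{i\le n}$ is distributed as the order statistics of $n$ independent uniform variables. Hence the variables $X_{n,i}=\Psi^{-1}(\Gamma_i/\Gamma_{n+1})$ are distributed as $X_1,\dots,X_n$ in decreasing order. Conditionally on $(X_i)$, relabelling the vertices in this order does not change the law of $(Y_{ij})$.

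Writing $\xi_{n,i}=d\,(X_{n,i}-d)$, we obtain
$$
c\,(M_n-\sqrt2\,d)\ \overset{\rm law}{=}\ \max_{i<j\le n}V^n_{ij}-\gamma_n,
$$
where
$$
V^n_{ij}=\frac{c\sqrt r}{d}\,(\xi_{n,i}+\xi_{n,j})+c\sqrt f\,Y_{ij},\qquad
\gamma_n=cd\,(\sqrt2-2\sqrt r)=\frac{\sqrt2\,cd\,f}{1+\sqrt{2r}} .
$$
Here $c\sqrt r/d\to1/\sqrt2$, $c\sqrt f\to\sqrt{2\lambda}$ and $\gamma_n\to\sqrt2\,\lambda$.

Almost surely, $\Gamma_j/j\to1$, and $|Y_{ij}|\le3\sqrt{\log j}$ for all but finitely many pairs $i<j$. The second assertion follows from the Borel–Cantelli lemma, since $\sum_j j\cdot j^{-9/2}<\infty$. Fix an outcome with both properties. Constants below may depend on it.

*Each term converges.* For fixed $i$ we have $n\Psi(X_{n,i})\to\Gamma_i$. By (3), $\xi_{n,i}\to\eta_i$. Hence
$$
V^n_{ij}\to V^\infty_{ij}:=\frac{\eta_i+\eta_j}{\sqrt2}+\sqrt{2\lambda}\,Y_{ij}.
$$

*Only finitely many terms matter.* For all real $v$ we have $\varphi(v)\le\varphi(d)e^{-d(v-d)}$. Integrating gives $\Psi(x)\le d^{-1}\varphi(d)e^{-d(x-d)}$ for all real $x$. Taking $x=X_{n,i}$, we get
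$$
\xi_{n,i}\le\eta_i+\log\frac{\Gamma_{n+1}\varphi(d)}{d}\qquad(1\le i\le n).
$$
The last term does not depend on $i$, and it tends to $0$ because $\varphi(d)/d\sim1/n$. Also $\eta_i\le\eta_1$ and $\eta_j=-\log j+O(1)$. So there is a constant $C$ such that, for all large $n$ and for $n=\infty$,
$$
V^n_{ij}\le C-\tfrac12\log j+C\sqrt{\log j}\qquad(i<j\le n).
$$
The right side tends to $-\infty$ as $j\to\infty$, while $V^n_{12}$ is bounded in $n$. Thus there is a $K$ such that, for all large $n$ and for $n=\infty$, the supremum of the $V^n_{ij}$ is attained with $j\le K$.

Termwise convergence now gives $\max_{i<j\le n}V^n_{ij}\to\sup_{i<j}V^\infty_{ij}$. If $\lambda=0$, this supremum is $(\eta_1+\eta_2)/\sqrt2$, because $(\eta_i)$ is decreasing. ∎

## 5. Sharpness: proof of Corollary 4

Sufficiency is Theorem 1. If $f\sqrt L\not\to\infty$, pass to a subsequence along which $f\sqrt L\to\kappa\in[0,\infty)$ and $fL\to\lambda\in[0,\infty]$.

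If $\lambda=\infty$, Theorem 2 gives
$$
\mathbb P(T_n\le y)\to\exp\big(-(2\Phi(\kappa)-1)\,e^{-y}\big)>\exp(-e^{-y}).
$$
If $\lambda<\infty$, then (9) and Theorem 3 give
$$
T_n=\sqrt2\,c\,(M_n-\sqrt2\,d)-\log\sqrt{\pi L/2}\to-\infty\quad\text{in probability}.
$$
In neither case does $T_n$ converge in law to $\Lambda$. ∎
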